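\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\HH}{\mathrm{H}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\ii}{\operatorname{i}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Osh}{\mathcal{O}}
\newcommand{\Esh}{\mathcal{E}}
\newcommand{\Gsh}{\mathcal{G}}
\newcommand{\Ish}{\mathcal{I}}
\newcommand{\Ksh}{\mathcal{K}}
\newcommand{\Nsh}{\mathcal{N}}
\newcommand{\Psh}{\mathcal{P}}

\begin{document}

\title[Relative ampleness and cup-product maps]{Relative ampleness and cup-product maps on abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of N.~Grieve's theorem that the cup-product maps attached to a pair of line bundles with additive index on an abelian variety are asymptotically nonzero and surjective, and that the associated vector bundles are asymptotically globally generated. The proof works in every characteristic and rests on one observation: if $N$ is a non-degenerate line bundle on an abelian variety $Y$, then $N\boxtimes N^{-1}$ is relatively ample for a homomorphism from $Y\times Y$ to the dual of $Y$. This reduces the theorem to Serre vanishing. Mumford's index theorem, resolutions, and regularity are not needed.
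\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an abelian variety over an algebraically closed field. By D.~Mumford's vanishing theorem \cite[\S 16]{Mum}, a line bundle $L$ on $X$ with $\chi(L)\neq 0$ has cohomology in a single degree $\ii(L)$. If $L$, $M$, and $L\otimes M$ are three such bundles and their degrees add up, then there is a cup-product map
\begin{equation}\label{basic}
\HH^{\ii(L)}(X,L)\otimes \HH^{\ii(M)}(X,M)\xrightarrow{\cup}\HH^{\ii(L\otimes M)}(X,L\otimes M).
\end{equation}

For ample bundles this is multiplication of sections, which governs the equations and syzygies of $X$; see Mumford \cite{MumQ}, G.~Pareschi \cite{Par}, and Pareschi--Popa \cite{PP}. Pareschi's method is to move one factor by translation and to interpret surjectivity for all translates as global generation of a vector bundle.

N.~Grieve \cite{Gr} extended this picture to bundles of nonzero index. He showed that \eqref{basic} can be the zero map \cite[\S 7.1]{Gr}. His main result \cite[Theorem 3.3]{Gr} says that such behaviour disappears for high powers of $L$ and $M$, even after twisting by fixed vector bundles and translating one factor by an arbitrary $x\in X$. Index conditions were studied further in \cite{Gr2} and \cite{KM}, but to our knowledge the two proofs in \cite{Gr} are the only ones in the literature. Here we give a simpler proof.

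\subsection{The main difficulty}
For ample $L$ and $M$ the result is a routine application of Serre vanishing. In general one needs a substitute for Serre vanishing which is uniform in $x$. Both of Grieve's proofs obtain it in three stages.
\begin{enumerate}
\item Mumford's index theorem, which computes $\ii(L)$ from the roots of a Hilbert polynomial, and a step from its proof are used to show that the index is locally constant on the non-degenerate part of the real N\'eron--Severi space \cite[\S 4]{Gr}.
\item Castelnuovo--Mumford regularity provides resolutions by line bundles, and a hypercohomology spectral sequence transfers vanishing from line bundles to coherent sheaves \cite[\S\S 6.1--6.2]{Gr}.
\item Further resolutions make the bounds independent of $x$ \cite[\S 6.3]{Gr}.
\end{enumerate}
The first proof then resolves the ideal of the diagonal, while the second invokes the global generation criterion of Pareschi and Popa. Stage (2) can be shortened by a descending induction, as in \cite[Lemma 2.1]{Ott}, but that argument still takes stage (1) as its input.

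\subsection{Summary of the proof and organization of paper}
We replace all three stages by Lemma \ref{fibration}. For a non-degenerate line bundle $N$ on a $d$-dimensional abelian variety $Y$, the lemma gives an explicit map from $Y\times Y$ to a $d$-dimensional variety, on whose fibers $N\boxtimes N^{-1}$ is ample. Serre's theorem then applies directly. Since that theorem is already a relative statement, uniformity in $x$ requires no separate argument.

In \S \ref{background} we list the textbook facts that we use, and in \S \ref{statements} we state the results. The whole proof is contained in \S \ref{doubling} and \S \ref{proofs}; it uses no result of \cite{Gr}. An example is given in \S \ref{example}.

\subsection{Relation to earlier ideas}
The translation between cup-product maps and evaluation maps in \S \ref{main:proof} is due to Pareschi \cite[Proposition 2.1]{Par} in index zero and to Grieve \cite[\S 5]{Gr} in general. The ideal sheaf used there is a relative form of the ideal of the diagonal in \cite[\S 6.4]{Gr}. The absolute case of Theorem \ref{vanishing} is contained in \cite[Theorem 3.1 and Corollary 6.3]{Gr}; over $\mathbb{C}$ its vanishing assertions also follow from \cite{AG}. (Grieve's vanishing theorem is in addition uniform over isogenies. The main theorem does not require this, and we do not reprove it.)

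It is standard that relative ampleness over a $d$-dimensional base gives asymptotic vanishing above degree $d$; see \cite{Tot} for the general theory of such partial vanishing. Lemma \ref{fibration} is modelled on the classical fact that the orthogonal sum of a non-degenerate form and its negative is hyperbolic. Passing to a power of $Y$ in order to simplify a form is also the idea of Zarhin's trick, which is applied to indices in \cite[Chapter IX]{EGM}. What appears to be new is the use of Lemma \ref{fibration} to reduce the problem to Serre vanishing.

\subsection{Notation and conventions}
We work over an algebraically closed field of any characteristic. Points are closed points, and vector bundles have positive rank. On an abelian variety, $T_x$ is translation by $x$ and $[k]$ is multiplication by $k$. We write $p_1,p_2\colon X\times X\to X$ for the projections and $m$ for their sum. If $\Gsh$ is a sheaf on $S\times Y$, then $\Gsh_s$ is its restriction to $\{s\}\times Y$.

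\section{Index conditions and standard facts}\label{background}

\subsection{Line bundles on abelian varieties}\label{av}
The following facts are in \cite[\S\S 6, 8, 13, 16]{Mum}. Let $Y$ be an abelian variety of dimension $d$, with dual $\widehat Y=\Pic^0(Y)$ and Poincar\'e bundle $\Psh$ on $Y\times\widehat Y$. A line bundle $N$ on $Y$ defines a homomorphism $\phi_N\colon Y\to\widehat Y$, $y\mapsto T_y^*N\otimes N^{-1}$, and
\begin{equation}\label{bilinear}
(u+v)^*N\cong u^*N\otimes v^*N\otimes(u,\phi_N\circ v)^*\Psh
\end{equation}
for all morphisms $u,v\colon Z\to Y$ from a scheme $Z$. For $k\geq 1$ the isogeny $[k]$ has degree $k^{2d}$. The bundle $[k]^*N\otimes N^{-k^2}$ lies in $\Pic^0(Y)$, and it is trivial if $N$ is symmetric.

The bundle $N$ is \emph{non-degenerate} if $\chi(N)\neq0$. In that case $\phi_N$ is an isogeny, and $\HH^j(Y,N)$ is nonzero for exactly one value of $j$, the \emph{index} $\ii(N)$. Since $\chi(N^n)=n^d\chi(N)$, the bundles $N^n$ with $n\neq0$ are non-degenerate too. Serre duality gives $\ii(N^{-1})=d-\ii(N)$.

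\subsection{The pair index condition}
Following \cite[\S 2.3]{Gr}, we say that line bundles $L$ and $M$ satisfy the \emph{pair index condition} when each of $L$, $M$, $L\otimes M$ is non-degenerate and $\ii(L\otimes M)=\ii(L)+\ii(M)$.

\subsection{Coherent cohomology}
Besides the K\"unneth formula, the Leray spectral sequence (in degenerate cases only), Serre duality, and Riemann--Roch, we use the following.
\begin{itemize}
\item \emph{Ampleness is numerical} \cite{Kle}. On a projective scheme, a line bundle which is numerically equivalent to an ample one is ample.
\item \emph{Serre vanishing} \cite[2.2.1 and 4.7.1]{EGA}. Let $h$ be a morphism of projective varieties, and let $B$ be a line bundle which is ample on each fiber of $h$. For each coherent sheaf $G$ we have $\R^jh_*(G\otimes B^n)=0$ for all $j>0$ and $n\gg0$.
\item \emph{Base change} \cite[\S 5]{Mum}. Let $S$ and $Y$ be projective varieties, $\pi\colon S\times Y\to S$ the projection, and $W$ a vector bundle on $S\times Y$. Then $\chi(W_s)$ is independent of $s$. If $\R^j\pi_*W=0$ for all $j>q$, then $\HH^j(Y,W_s)=0$ for all $j>q$ and all $s$. If every $W_s$ has cohomology only in degree $q$, then $\R^j\pi_*W=0$ for $j\neq q$, and $\R^q\pi_*W$ is locally free with fibers canonically isomorphic to $\HH^q(Y,W_s)$.
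\end{itemize}

\section{Statement of results and outline of the proof}\label{statements}

\subsection{Vanishing in families}
We deduce the following statement from Lemma \ref{fibration} in \S \ref{vanishing:proof}.

\begin{theorem}\label{vanishing}
Let $N$ be a non-degenerate line bundle on an abelian variety $Y$, let $S$ be a projective variety, and let $\pi\colon S\times Y\to S$ be the projection. Let $\Nsh$ be a line bundle on $S\times Y$ such that every $\Nsh_s$ is numerically equivalent to $N$, and let $\Gsh$ be a coherent sheaf on $S\times Y$. The following hold for all $n\gg0$.
\begin{enumerate}
\item[(a)] $\R^j\pi_*(\Gsh\otimes\Nsh^n)=0$ for all $j>\ii(N)$.
\item[(b)] If $\Gsh$ is a vector bundle then, for every $s\in S$, the group $\HH^j(Y,\Gsh_s\otimes\Nsh_s^n)$ is nonzero exactly when $j=\ii(N)$.
\end{enumerate}
\end{theorem}

\subsection{The main result}
Theorem \ref{vanishing} identifies the cup-product maps with the fibers of a single map of vector bundles on $X$. Applied to the ideal of a graph, it also shows that this map is surjective. In this way we obtain, in \S \ref{main:proof}, the full statement of \cite[Theorem 3.3]{Gr}.

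\begin{theorem}[Grieve]\label{main}
Suppose that the line bundles $L$ and $M$ on an abelian variety $X$ satisfy the pair index condition, and put $q:=\ii(L\otimes M)$. Given vector bundles $E$ and $F$ on $X$, there is an $n_0>0$ such that, for each $n\geq n_0$, the following two assertions are equivalent and both are true.
\begin{enumerate}
\item[(a)] For every $x\in X$, the cup-product map
\begin{multline}\label{cup}
\HH^{\ii(L)}(X,T_x^*(L^n\otimes E))\otimes\HH^{\ii(M)}(X,M^n\otimes F)\\
\xrightarrow{\cup}\HH^q(X,T_x^*(L^n\otimes E)\otimes M^n\otimes F)
\end{multline}
is nonzero and surjective.
\item[(b)] The sheaf
$$\Esh_n:=\R^qp_{1*}\big(m^*(L^n\otimes E)\otimes p_2^*(M^n\otimes F)\big)$$
is a globally generated vector bundle.
\end{enumerate}
\end{theorem}

\section{The Poincar\'e bundle and relative ampleness}\label{doubling}

\begin{lemma}\label{fibration}
If $N$ is a non-degenerate line bundle on an abelian variety $Y$, then there is a homomorphism $f\colon Y\times Y\to\widehat Y$ such that $N\boxtimes N^{-1}$ is ample on every fiber of $f$.
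\end{lemma}

\begin{proof}
Choose a symmetric ample line bundle $A$, and replace it by a power so that $N\otimes A^2$ is ample. Define $u,v\colon Y\times Y\to Y$ by $u(a,b):=a-b$ and $v(a,b):=b$, and put
$$f:=\phi_N\circ v-\phi_A\circ u.$$
On $Z:=\ker f$ we have $\phi_N\circ v=\phi_A\circ u$. Applying \eqref{bilinear} first to $N$ and then to $A$, we find that, on $Z$,
\begin{align*}
N\boxtimes N^{-1}=(u+v)^*N\otimes v^*N^{-1}
&\cong u^*N\otimes(u,\phi_N\circ v)^*\Psh\\
&= u^*N\otimes(u,\phi_A\circ u)^*\Psh\\
&\cong u^*(N\otimes[2]^*A\otimes A^{-2})\cong u^*(N\otimes A^2).
\end{align*}
The kernel of $u\colon Z\to Y$ is isomorphic to $\ker\phi_N$, which is finite. Hence $u|_Z$ is a finite morphism and $N\boxtimes N^{-1}$ is ample on $Z$. The other fibers of $f$ are translates of $Z$, and translation preserves the numerical class of $N\boxtimes N^{-1}$.
\end{proof}

\section{Proof of results}\label{proofs}

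\subsection{Proof of Theorem \ref{vanishing}}\label{vanishing:proof}

\begin{proof}[Proof of part \textup{(a)}]
Let $d:=\dim Y$, take $f$ from Lemma \ref{fibration}, and put
$$h:=\id_S\times f\colon S\times Y\times Y\to S\times\widehat Y.$$
Since ampleness is numerical, $\Nsh\boxtimes N^{-1}$ is ample on the fibers of $h$. By Serre vanishing, the sheaf
$$\Ksh_n:=(\Gsh\boxtimes\Osh_Y)\otimes(\Nsh\boxtimes N^{-1})^n=(\Gsh\otimes\Nsh^n)\boxtimes N^{-n}$$
has no higher direct images under $h$ when $n\gg0$. Fix such an $n$ and let $U\subseteq S$ be any affine open set. The projective variety $\widehat Y$ is covered by $d+1$ affine open sets, and hence so is $U\times\widehat Y$. Therefore
$$\HH^\ell(U\times Y\times Y,\Ksh_n)=\HH^\ell(U\times\widehat Y,h_*\Ksh_n)=0\quad\text{for }\ell>d.$$
For $\ell=j+d-\ii(N^n)$, the K\"unneth formula identifies the left hand side with
$$\HH^j(U\times Y,\Gsh\otimes\Nsh^n)\otimes\HH^{d-\ii(N^n)}(Y,N^{-n}),$$
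whose second factor is nonzero. Thus, for $n\gg0$,
\begin{equation}\label{almost}
\R^j\pi_*(\Gsh\otimes\Nsh^n)=0\quad\text{for all }j>\ii(N^n).
\end{equation}

It remains to see that $\ii(N^n)=\ii(N)$ for $n\gg0$. This is well known \cite[\S 16]{Mum}, but it also follows quickly from \eqref{almost}. Taking $S$ to be a point and $\Gsh=\Nsh=N$, we get $\ii(N^{n+1})\leq\ii(N^n)$ for $n\gg0$, so $\ii(N^n)$ is eventually constant. Let $k\geq1$ be invertible in the ground field. The trace makes $N$ a direct summand of $[k]_*[k]^*N$, so $\HH^{\ii(N)}(Y,[k]^*N)\neq0$. Also $[k]^*N$ is a translate of $N^{k^2}$, because the two differ by an element of $\Pic^0(Y)$ and $\phi_{N^{k^2}}$ is surjective. Hence $\ii(N^{k^2})=\ii(N)$ for infinitely many $k$, and the eventual value is $\ii(N)$.
\end{proof}

\begin{proof}[Proof of part \textup{(b)}]
For $n\gg0$, part (a) and base change give the vanishing for $j>\ii(N)$ and all $s$. The same argument for $\Gsh^\vee$ and $\Nsh^{-1}$, followed by Serre duality on $Y$, gives it for $j<\ii(N)$. Finally, $\chi(\Gsh_s\otimes\Nsh_s^n)$ does not depend on $s$. By Riemann--Roch it is a polynomial in $n$ with leading term $\rank(\Gsh)\chi(N)n^d$, so it is nonzero for $n\gg0$.
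\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{main:proof}

\begin{proof}
On $X^2:=X\times X$ put
$$Q:=m^*L\otimes p_2^*M,\qquad V:=m^*E\otimes p_2^*F,\qquad W_n:=V\otimes Q^n,$$
so that $\Esh_n=\R^qp_{1*}W_n$. We apply Theorem \ref{vanishing} four times, to data which depend on neither $n$ nor $x$. Let $n_0$ be the largest of the four resulting bounds, and let $n\geq n_0$.

\smallskip
\emph{The target.} Each $Q_x=T_x^*L\otimes M$ is numerically equivalent to $L\otimes M$. Apply Theorem \ref{vanishing} (b) with $S=Y=X$, $N=L\otimes M$, $\Nsh=Q$, and $\Gsh=V$. It shows that every bundle
$$(W_n)_x=T_x^*(L^n\otimes E)\otimes M^n\otimes F$$
has nonzero cohomology in degree $q$ and in no other degree. By base change, $\Esh_n$ is a vector bundle whose fiber at $x$ is the nonzero target of \eqref{cup}, and the other direct images of $W_n$ vanish. Hence $\HH^0(X,\Esh_n)=\HH^q(X^2,W_n)$, and the evaluation map of $\Esh_n$ is the natural map
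$$e\colon\HH^q(X^2,W_n)\otimes\Osh_X\to\Esh_n,$$
whose fiber at $x$ is restriction to $\{x\}\times X$.

\smallskip
\emph{The source.} By Theorem \ref{vanishing} (a) with $S$ a point, $L^n\otimes E$ has no cohomology above degree $\ii(L)$, and $M^n\otimes F$ has none above degree $\ii(M)$. Now $q=\ii(L)+\ii(M)$, and $(m,p_2)$ is an automorphism of $X^2$. So the K\"unneth formula says that $\alpha\otimes\beta\mapsto m^*\alpha\cup p_2^*\beta$ is an isomorphism
$$\HH^{\ii(L)}(X,L^n\otimes E)\otimes\HH^{\ii(M)}(X,M^n\otimes F)\xrightarrow{\ \sim\ }\HH^q(X^2,W_n).$$
The class $m^*\alpha\cup p_2^*\beta$ restricts to $T_x^*\alpha\cup\beta$ on $\{x\}\times X$, and $T_x^*$ is an isomorphism on cohomology. This identifies \eqref{cup} with the fiber of $e$ at $x$. By Nakayama's lemma, assertions (a) and (b) are therefore both equivalent to the surjectivity of $e$.

\smallskip
\emph{Surjectivity.} Let $\pi$ and $\rho$ be the projections of $X\times X^2$ to $X$ and to $X^2$. Let $\Ish$ be the ideal of the graph embedding $\iota:=(p_1,\id)\colon X^2\to X\times X^2$. Since $\pi\circ\iota=p_1$ and $\rho\circ\iota=\id$, the exact sequence
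$$0\to\Ish\otimes\rho^*W_n\to\rho^*W_n\to\iota_*W_n\to0$$
gives, on taking direct images under $\pi$, an exact sequence
$$\HH^q(X^2,W_n)\otimes\Osh_X\xrightarrow{\ e\ }\Esh_n\to\R^{q+1}\pi_*(\Ish\otimes\rho^*W_n).$$
By the K\"unneth formula, $Q=(m,p_2)^*(L\boxtimes M)$ is non-degenerate of index $q$. So the last term vanishes by Theorem \ref{vanishing} (a), applied with $S=X$, $Y=X^2$, $N=Q$, $\Nsh=\rho^*Q$, and $\Gsh=\Ish\otimes\rho^*V$.
\end{proof}

\section{An example}\label{example}

We illustrate Lemma \ref{fibration} on the complex abelian varieties with real multiplication considered in \cite[\S 2.4]{Gr}. Let $K$ be a totally real field with embeddings $\sigma_1,\dots,\sigma_d$, and let $z_1,\dots,z_d$ lie in the upper half plane. Let $Y$ be the quotient of $\mathbb{C}^d$ by the lattice of vectors $(z_j\sigma_j(\alpha)+\sigma_j(\beta))_j$ with $\alpha,\beta\in\Osh_K$. For nonzero $\eta\in\Osh_K$, the Hermitian form
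$$H_\eta(x,y):=\sum_{j=1}^d\frac{\sigma_j(\eta)}{\operatorname{Im}z_j}\,x_j\overline{y_j}$$
belongs to a non-degenerate line bundle $N$, whose index is the number of negative conjugates of $\eta$.

Suppose that $Y$ is simple and $0<\ii(N)<d$. Then $N$ is not ample on any nonzero abelian subvariety of $Y$, so $Y$ itself has no useful fibration. On $Y\times Y$ the situation is different. Take $A$ with form $H_c$, where $c$ is a positive integer such that $\eta+2c$ is totally positive. The identity component of $\ker f$ is then the image of $y\mapsto((\eta+c)y,cy)$. Under this map the form of $N\boxtimes N^{-1}$ pulls back to $H_\theta$, where
$$\theta=\eta(\eta+c)^2-\eta c^2=\eta^2(\eta+2c).$$
This is totally positive, whatever the signs of the conjugates of $\eta$.

\end{document}
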